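\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Et}{\widetilde{\mathcal E}}

\begin{document}

\title[Sharp bounds for the extendability of Calabi-Yau manifolds]{Sharp bounds for the extendability of Calabi-Yau manifolds with applications to threefolds and canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we bound the integers $l$ for which a Calabi-Yau manifold $X$ of dimension $n\geq3$, embedded by the $l$-th multiple of an ample line bundle $A$, is extendable. We prove that $l\leq 2n+2$ if $n$ is even and $l\leq 2n+4$ if $n$ is odd, and that the bound is attained in every dimension. Nothing is assumed about the Picard group, the linear system $|A|$ or the generality of $X$. For threefolds and $l\geq6$ we find all extendable pairs $(X,A)$. They form six families, and we compute how many times each extends. For $l\geq11$ we show that the threefold is the only extension of its general canonical surface section. Finally, for the general deformations of Calabi-Yau double covers of Fano threefolds of Picard rank one, studied by Bangere and Mukherjee, we compute the exact extendability for every $l$.
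\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $X\subset\PP^M$ be a smooth nondegenerate complex projective variety. A \emph{$k$-extension} of $X$ is a variety $W\subset\PP^{M+k}$ of dimension $\dim X+k$, not a cone, whose scheme-theoretic intersection with $\PP^M$ is $X$. Such a $W$ is smooth along $X$. If one exists, $X$ is \emph{$k$-extendable}, or simply \emph{extendable} when $k=1$. It is \emph{precisely $k$-extendable} if $k$ is the largest such integer, and \emph{infinitely extendable} if there is no largest one.
\end{definition}

A sufficiently positive embedding of a given variety of dimension at least two is not extendable, and the problem is to say how positive it must be; see the survey \cite{Lop23}. For $K3$ surfaces this is well understood \cite{CLM98,Tot20,BM25,Muk26}. For Calabi-Yau threefolds, Bangere and Mukherjee \cite{BM24} considered the general deformations $(X,A)$ of double covers of the $17$ types of Fano threefolds $Y$ of Picard rank one. By degenerating to ribbons they found, for each type, an integer $l_Y$ such that $X$ is not extendable in its embedding by $|lA|$ for $l\geq l_Y$. For smaller $l$ they gave upper bounds on the extendability, and at the smallest $l$ a lower bound. The aim of this article is to obtain optimal statements of this kind for all Calabi-Yau manifolds. We use two methods.

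\subsection{Non-extendability via the tangent sheaf of an extension}
If $K_X$ is trivial and $\OO_X(1)=lA$, an extension of $X$ is a singular Fano variety whose anticanonical class is divisible by $l$. Its subvarieties have degree at least $1/l$, because $A$ is Cartier on $X$. The minimal model program reduces us to Picard rank one. There the Harder-Narasimhan slopes of the tangent sheaf add up to $l$, while a count of jets along the leaves of the Harder-Narasimhan foliations bounds their products.

Counting jets along leaves is an idea of Bost \cite{Bos01} and Bogomolov-McQuillan \cite{BMc16}. The inequality we need for the whole tangent sheaf, Proposition \ref{jets}(2), is due to Bie and Yu \cite[Theorem 3.2]{BY26}, who build on \cite{LZ26}. We combine it with a sharper inequality for proper subfoliations.

\subsection{Non-extendability via first order extensions}
Put $\alpha(X)=h^0(N_{X/\PP^M}(-1))-M-1$. We recall the criterion of Zak and L'vovsky.

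\begin{theorem}[{\cite{Zak91,Lvo92}, see \cite[Theorem 1.3]{Lop23}}]\label{ZL}
Let $X\subsetneq\PP^M$ be smooth, nondegenerate and not a quadric. If $H^0(N_{X/\PP^M}(-2))=0$, then $X$ is not $(\alpha(X)+1)$-extendable.
\end{theorem}

By a Calabi-Yau threefold we mean a smooth projective threefold with trivial $K_X$ and $H^1(\OO_X)=0$. In its embedding by $|lA|$ one has $\alpha(X)=h^1(T_X(-lA))$. A nonzero class in this group gives a vector bundle of rank five, to which we apply the Bogomolov inequality. For this use of extensions of the tangent bundle see \cite{Rei05,BZ26}, and for the related inequalities on Fano varieties see \cite{LL25}.

We now state our results.

\begin{theorem}\label{A}
Let $X\subset\PP^M$ be a smooth projective variety of dimension $n\geq3$ with trivial canonical bundle, and suppose that $\OO_X(1)=lA$ for an ample line bundle $A$. If $X$ is extendable, then
\[
l\leq 2n+2\quad\text{for $n$ even},\qquad l\leq 2n+4\quad\text{for $n$ odd}.
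\]
For every $n\geq3$, equality holds for some Calabi-Yau manifold.
\end{theorem}

\begin{theorem}\label{B}
Let $X$ be a Calabi-Yau threefold, $A$ an ample line bundle and $l\geq6$. If $h^0(A)\leq A^3$, then $H^1(T_X(-lA))=0$. Otherwise $(X,A)$ is one of the six weighted complete intersections of Table \ref{t1}, which gives $h^1(T_X(-lA))$. Whenever $lA$ is very ample, $X$ is precisely $h^1(T_X(-lA))$-extendable in its embedding by $|lA|$.
\end{theorem}

Here ``precisely $0$-extendable'' means not extendable. The quintic, with $h^0(A)=A^3=5$, is extendable for $l=5$, so the hypothesis $l\geq6$ is needed.

\begin{theorem}\label{C}
Let $(X,A)$ be a general deformation of the Calabi-Yau double cover of a Fano threefold $Y$ of Picard rank one, embedded by a very ample $|lA|$. Let $\lambda$ be as in Table \ref{t2}.
\begin{enumerate}
\item If $2l\leq\lambda$, then $X$ is infinitely extendable.
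\item If $l\leq\lambda<2l$, then $X$ is precisely $\alpha(X)$-extendable, with $\alpha(X)>0$ given in Table \ref{t2}.
\item If $l>\lambda$, then $\alpha(X)=0$ and $X$ is not extendable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{D}
Let $X\subset\PP^M$ be any Calabi-Yau threefold embedded by $|lA|$ with $A$ ample, and let $S$ be a general hyperplane section.
\begin{enumerate}
\item If $l\geq11$, then $\alpha(S)=1$, the surface $S$ is precisely $1$-extendable, and every $1$-extension of $S$ is projectively equivalent to $X$. This fails for $l=10$.
\item If $l\geq51$, the component $\mathcal H$ of the Hilbert scheme containing $X$ dominates a component of the Hilbert scheme of canonical surfaces by taking hyperplane sections. No other component parameterizing smooth threefolds does so.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work. Theorems \ref{B} and \ref{D} carry the non-extendability and uniqueness parts of the main theorem of \cite{BM24} from general members of $17$ families to all polarized Calabi-Yau threefolds. Theorem \ref{C} replaces its bounds by exact values and corrects two of them (Remark \ref{corr}). The general bounds of \cite{KLM11} depend on a very ample multiple of $A$, whereas Theorem \ref{A} needs no case of Fujita's conjectures. If an extension of a threefold happens to be $\QQ$-factorial of Picard rank one, the inequality $l\leq10$ also follows from the bound $(-K)^4\leq1024$ of \cite[Theorem 1.3]{BY26}. We do not classify the extendable threefolds for $l\leq5$, we do not expect the constant $51$ to be optimal, and we do not require extensions to be smooth away from $X$.

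\section{Main result on extendability of varieties with trivial canonical bundle}

\noindent\textbf{Notation:} Let $A$ be an ample $\QQ$-divisor on a normal projective variety of dimension $N$. The slope of a torsion-free sheaf $\mathcal G$ is $c_1(\mathcal G)A^{N-1}/(\operatorname{rk}\mathcal G\cdot A^N)$. By \emph{the slopes} $\mu_1\geq\mu_2\geq\cdots$ of $\mathcal G$ we mean those of its Harder-Narasimhan quotients, each repeated according to its rank.

\begin{definition}
A pair $(V,A)$ is \emph{$l$-admissible} if $V$ is a klt projective variety of positive dimension, $A$ is an ample $\QQ$-Cartier Weil divisor with $-K_V\sim lA$, and there is a dense open set $V^0\subset V$ with the following property. Every subvariety $Z$ of dimension $k\geq1$ meeting $V^0$ satisfies $A^kZ\geq1/l$, and $AZ\geq2/l$ if $k=1$.
\end{definition}

\begin{lemma}\label{fano}
Let $X$ be as in Theorem \ref{A} and let $W$ be the normalization of a $1$-extension $W'$. There is a divisor $A_W$ such that $(W,A_W)$ is $l$-admissible and $A_W^{n+1}=A^n/l$.
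\end{lemma}

\begin{proof}
As $W'$ is smooth along a hyperplane section, it has finitely many singular points. A general hyperplane section is a deformation of $X$, so its canonical bundle is trivial and its hyperplane bundle is divisible by $l$. We may thus assume that $X$ is general. Since $\dim W\geq4$, restriction gives an isomorphism $\operatorname{Cl}(W)\to\operatorname{Pic}(X)$ \cite[Theorem 1]{RS06}. Hence $A$ extends to a Weil divisor $A_W$ with $-K_W\sim X\sim lA_W$. For a subvariety $Z$ of dimension $k\geq1$, the number $lA_W^kZ=A^{k-1}\cdot(X\cdot Z)$ is a positive integer.

Suppose that an irreducible family of lines covers $W'$. If all its members met the finite singular set, $W'$ would be a cone. So a general member $\ell$ lies in the smooth locus and is free. This gives $-K_W\cdot\ell\geq2$, whereas $-K_W\cdot\ell=1$. Thus the curves with $X\cdot Z=1$ lie in a proper closed subset.

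It remains to show that $W$ has canonical singularities. Let $\pi:\widetilde W\to W$ be a resolution. If $W$ is not canonical, then $\omega_W/\pi_*\omega_{\widetilde W}$ is nonzero and of finite length, since $K_W$ is Cartier. As $H^0(\omega_W)=0$, we get $H^1(\pi_*\omega_{\widetilde W})\neq0$, hence $H^1(\omega_{\widetilde W})\neq0$. By Serre duality and Hodge symmetry $\widetilde W$ has a nonzero $n$-form, which gives a nonzero section of $T_W(-X)$. By Wahl's theorem \cite{Wah83}, a normal projective variety of dimension at least two with $H^0(T\otimes L^{-1})\neq0$ for an ample $L$ is a cone over a member of $|L|$. Then $W$ is covered by curves with $X\cdot Z=1$, which we have excluded.
\end{proof}

\begin{lemma}\label{mmp}
If $(W,A_W)$ is $l$-admissible, there is an $l$-admissible pair $(V,A_V)$ with $V$ $\QQ$-factorial of Picard rank one and $\dim V\leq\dim W$. If the dimensions are equal, then $A_V^{\dim V}\geq A_W^{\dim W}$.
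\end{lemma}

\begin{proof}
Take a small $\QQ$-factorialization and run a $K$-minimal model program ending in a Mori fibre space $W_1\to T$ \cite[Corollaries 1.3.3, 1.4.3]{BCHM}. The transform $A_1$ of $A_W$ satisfies $-K_{W_1}\sim lA_1$. On a common resolution with maps $p$ to $W$ and $q$ to $W_1$, the negativity lemma gives $q^*A_1=p^*A_W+E$ with $E$ effective and exceptional.

A general fibre $V$ is klt, $A_V=A_1|_V$ is ample and $-K_V\sim lA_V$. Let $Z\subset V$ meet the open set over which $p$ and $q$ are isomorphisms. On its strict transform the nef divisor $q^*A_1$ exceeds the nef divisor $p^*A_W$ by an effective divisor, so its top self-intersection is at least as large. Hence $(V,A_V)$ is $l$-admissible. If $T$ is a point we are done, and otherwise we conclude by induction on the dimension.
\end{proof}

\begin{proposition}\label{jets}
Let $(V,A)$ be $l$-admissible and $\QQ$-factorial, of Picard rank one and dimension $N\geq2$. Let $\mu_1\geq\dots\geq\mu_N$ be the slopes of $T_V$.
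\begin{enumerate}
\item If $r<N$ and $\mu_r>\max(\mu_{r+1},0)$, then $\mu_1\cdots\mu_r\leq l$. If moreover $r=1$, then $\mu_1\leq l/2$.
\item If $\mu_N>0$, then $\mu_1\cdots\mu_N\,A^N\leq(1+1/N)^N<e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\subset T_V$ be the Harder-Narasimhan step of rank $r$, where $r=N$ in case (2). In case (1), the slopes of $\wedge^2F$ are at least $2\mu_r>\mu_{r+1}$, so $F$ is a foliation. Its slopes are positive, so its general leaves are algebraic \cite{BMc16}, \cite[Theorem 1]{KST07}. Fix in this case a nonconstant rational function $\psi$ that is constant on the leaves.

Let $C$ be a general complete intersection curve of large degree and put $d=A\cdot C$. It meets $V^0$ and avoids the singularities of $V$ and of $F$ and the indeterminacy locus of $\psi$. By the Mehta-Ramanathan theorem, $F|_C$ has Harder-Narasimhan slopes $d\mu_1,\dots,d\mu_r$ in the usual normalization.

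The pairs $(x,y)$, with $x\in C$ and $y$ in the germ of the leaf through $x$, form a smooth analytic germ in $C\times V$ of dimension $r+1$. It contains the diagonal copy of $C$ with normal bundle $F|_C$. Let $\Gamma$ be its Zariski closure, with projections $p$ to $C$ and $q$ to $V$. For rational $t\geq0$ put $D_t=q^*A+t\,p^*(A|_C)$. This is nef, and ample if $t>0$.

For divisible $m$, filter the sections of $mD_t$ on $\Gamma$ by their order of vanishing along $C$ in the germ. This gives
\[
h^0(\Gamma,mD_t)\leq\sum_{k\geq0}h^0\big(C,S^kF^*\otimes\OO(mD_t)|_C\big).
\]
The bundle $S^kF^*|_C$ is filtered by semistable bundles whose slopes, counted with rank, are the numbers $-d\sum k_i\mu_i$ with $k_i\geq0$ and $\sum k_i=k$. A semistable bundle of rank $\rho$ and slope $s$ has at most $\rho(s+1)$ sections if $s\geq0$, and none if $s<0$. With $\tau=m(1+t)$ we obtain
\[
h^0(\Gamma,mD_t)\leq\sum_{\sum k_i\mu_i\leq\tau}\Big(d\big(\tau-\textstyle\sum k_i\mu_i\big)+1\Big)=\frac{d\,\tau^{r+1}}{(r+1)!\,\mu_1\cdots\mu_r}+O(m^r).
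\]
Therefore $\dim\Gamma=r+1$ and
\begin{equation}\label{vol}
\mu_1\cdots\mu_r\,D_t^{r+1}\leq d(1+t)^{r+1}.
\end{equation}
If $r=N$, then $\Gamma=C\times V$ and $D_t^{N+1}=(N+1)tdA^N$. Taking $t=1/N$ proves (2).

Let $r<N$ and let $G$ be the closure of a general level set of $\psi$. As the Picard rank is one, $G\equiv gA$ with $g>0$. So $G$ meets $C$ in $gd$ distinct points $x_j$, all in $V^0$. The closure $P_j$ of the leaf through $x_j$ lies in $G$, and $G$ is Cartier near $x_j$. Hence the effective divisor $q^*G$ on $\Gamma$ contains each $\{x_j\}\times P_j$ with multiplicity at least one. It follows that
\[
gD_0^{r+1}=(q^*A)^r\cdot q^*G\geq\sum_jA^rP_j\geq gd/l,
\]
with $2gd/l$ on the right if $r=1$. Now (1) follows from \eqref{vol} with $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The asserted bounds are at least $10$, so assume $l\geq11$. Let $(V,A_V)$ be given by Lemmas \ref{fano} and \ref{mmp}, and put $N=\dim V\leq n+1$. We have $N\geq2$, since $l$ does not divide $\deg K_{\PP^1}$. The slopes of $T_V$ satisfy $\sum\mu_i=l$.

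We have $\mu_1\leq l/2$. This is clear if all slopes are equal. Otherwise apply Proposition \ref{jets}(1) to the first step, of rank $r$; when $r\geq2$ it gives $\mu_1^r\leq l$, which suffices.

Let $\Pi$ be the product of the slopes that exceed $1$. Proposition \ref{jets} gives
\begin{equation}\label{Pi}
\Pi\leq l\quad\text{if }\mu_N\leq1,\qquad \Pi<e/A_V^N\leq el\quad\text{if }\mu_N>1.
\end{equation}
Let $k$ be the number of slopes that exceed $2$. If $k=N$, then $N\geq4$. Indeed, for $N=2$ we would have $\Pi=l^2/4>el$. For $N=3$ we would have $\Pi\geq2\mu_1(l-\mu_1-2)>3l$, as one checks at the endpoints of the interval $l/3\leq\mu_1\leq l/2$. Consequently
\begin{equation}\label{big}
\mu_1\cdots\mu_k/2^{k-1}\leq l/2\qquad\text{if }k\geq1.
\end{equation}
For $k=1$ this is $\mu_1\leq l/2$. For $2\leq k<N$ it follows from Proposition \ref{jets}(1), and for $k=N\geq4$ from \eqref{Pi}.

Put $g(x)=x-1-\log_2x$. This function is at most $0$ on $[1,2]$, vanishes at $2$ and increases on $[2,\infty)$. For $x,y\geq2$ we have $g(x)+g(y)\leq g(xy/2)$, because $(x-2)(y-2)\geq0$. So \eqref{big} gives $\sum_{\mu_i>1}g(\mu_i)\leq g(l/2)=l/2-\log_2l$. Hence
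\[
l-N\leq\sum_{\mu_i>1}(\mu_i-1)\leq l/2+\log_2(\Pi/l),\qquad\text{that is,}\qquad l\leq2N+2\log_2(\Pi/l).
\]
Since $2\log_2e<3$, we get $l\leq2N+2\leq2n+4$.

Now let $n$ be even. If $N\leq n$, then $l\leq2n+2$ already. Suppose $N=n+1$. The number $(K_X+(n-1)A)A^{n-1}$ is even for any line bundle $A$, so $A^n\geq2$ and $A_V^N\geq2/l$. Then \eqref{Pi} gives $\Pi<el/2$. Since $2\log_2(e/2)<1$, we get $l\leq2N=2n+2$.

For sharpness take $W=\PP(1^{n+1},n+1)$ and $l=2n+2$, or, for $n$ odd, $W=\PP(1^n,2,n+2)$ and $l=2n+4$. In both cases $W$ has isolated singularities, and inspection of the standard affine charts shows that $-K_W=\OO(l)$ is very ample. A general hyperplane section is a Calabi-Yau manifold on which $\OO(1)$ is a line bundle. The first $W$ contains no lines and the second has two singular points, so neither is a cone over this section.
\end{proof}

\section{First order extensions of Calabi-Yau threefolds}

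From now on $X$ is a Calabi-Yau threefold and $A$ is ample. Put $a=A^3$ and $h=h^0(A)$. We have $H^1(mA)=H^2(mA)=0$ for all $m$, and Riemann-Roch gives
\[
c_2(X)A=12h-2a,\qquad h^0(mA)=\tfrac16(m^3-m)a+mh\quad(m\geq1).
\]
It also shows that $D^2D'+DD'^2$ is even for all divisors $D,D'$. By Yau's theorem \cite{Yau78}, $T_X$ is polystable of slope $0$ for every polarization. In particular $c_2(X)A\geq0$, so $h\geq1$.

Let $0\to\OO_X\to\E\to T_X\to0$ be the Atiyah extension of $A$. Then $\E$ is semistable of slope $0$, and $\E^*(mA)$ is the bundle of $1$-jets of $mA$ for $m\geq1$. Put
\[
\alpha_m=h^1(\E(-mA))=h^1(T_X(-mA))\qquad(m\geq1).
\]
If $|lA|$ embeds $X$ in $\PP^M$, there is an exact sequence
\begin{equation}\label{normal}
0\to\E\to\OO_X(lA)^{M+1}\to N_{X/\PP^M}\to0.
\end{equation}
It gives $\alpha(X)=\alpha_l$ and $h^0(N_{X/\PP^M}(-2))=\alpha_{2l}$.

Let $Z$ be either $X$ or a general hyperplane section of $X$ in this embedding. A nonzero class in $H^1(\E(-lA)|_Z)$ defines a nonsplit extension
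\begin{equation}\label{ext}
0\to\E|_Z\to\Et\to\OO_Z(lA)\to0.
\end{equation}
Let $\mu_1\geq\dots\geq\mu_5$ be the slopes of $\Et$. Their sum is $l$.

\begin{lemma}\label{slopes}
\begin{enumerate}
\item We have $\sum\mu_i^2\geq l^2+4-24h/a$.
\item If the map defined by $|mA|$ has an image of dimension at least $k$, then $\mu_{5-k}\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c_1(\Et)=lA|_Z$ and $c_2(\Et)=c_2(X)|_Z$. Apply the Bogomolov inequality \cite[Theorem 3.4.1]{HL10} to each Harder-Narasimhan quotient, and the Hodge index theorem to its first Chern class. This gives $2c_2(X)A\geq(l^2-\sum\mu_i^2)a$, which is (1).

Since $H^1(\OO_Z((m-l)A))=0$, the jets of sections of $mA$ lift to sections of $\Et^*(mA)$. They define a map
\[
j_m:\Et\to H^0(mA)^*\otimes\OO_Z(mA)
\]
of generic rank at least $k+1$. The Harder-Narasimhan step with slopes greater than $m$ lies in its kernel, so has rank at most $4-k$.
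\end{proof}

\begin{lemma}\label{half}
If $Z=X$ and $l\geq2$, then $\mu_5\geq0$ and $\mu_1\leq l/2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{ext}. Suppose $\mu_1>l/2$. Then the first Harder-Narasimhan step has rank one, so it is a saturated line bundle $F$. It is not contained in $\E$, hence $F=lA-D$ with $D$ effective. We have $D\neq0$ because \eqref{ext} does not split. Put $d=DA^2/a=l-\mu_1$.

Let $G$ be a prime component of $D$. As $F$ is saturated, we obtain a nonzero map $F|_G\to\E|_G$. We claim that
\begin{equation}\label{comp}
FGA\leq\max(d,1)\,GA^2.
\end{equation}
If the map lands in $\OO_G$, then $FGA\leq0$. If its composition with $\E|_G\to T_X|_G\to\OO_G(G)$ is nonzero, then $FGA\leq G^2A\leq(GA^2)^2/a\leq d\,GA^2$ by the Hodge index theorem. In the remaining case it is a nonzero twisted derivation of $\OO_G$. This lifts to the normalization $G^\nu$ \cite{Sei66} and gives a nonzero map $F\to T_{G^\nu}$. By \cite[Theorem 1.1]{Hor14}, either $(G^\nu,A)=(\PP^2,\OO(1))$, or $\Omega_{G^\nu}\otimes A$ is nef on a general curve in a large multiple of $|A|$. In both cases $FGA\leq GA^2$. This proves \eqref{comp}.

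Summing over the components gives $FDA\leq\max(d,1)da$. On the other hand $FDA=lda-D^2A\geq(l-d)da$. So $\mu_1=l-d\leq\max(d,1)$, contradicting $\mu_1>l/2$.
\end{proof}

These two lemmas force $h/a$ to be large when $\alpha_l\neq0$. We next study $|A|$ in that situation. Write $|A|=|\Lambda|+\Phi$ with $\Phi$ the fixed part, and let $\phi$ be the associated rational map. Let $\pi:X'\to X$ be a resolution of the blow-up of the base ideal, isomorphic over its smooth locus. Write $\pi^*A=\Lambda'+\Phi'$ with $|\Lambda'|$ free. Every exceptional divisor is a component of $\Phi'$.

\begin{lemma}\label{system}
Assume $h\geq2$ and $12h\geq11a$.
\begin{enumerate}
\item If $\phi(X)$ is a curve, then $a\geq2h-2$ or $(a,h)=(1,2)$.
\item If $\phi(X)$ is a surface and a component $C$ of its general fibre has $AC=1$, then $(a,h)=(1,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a\geq(h-1)A^2S$, where $S$ is a component of a general fibre. If $A^2S=1$, then $AS^2$ is odd and nonnegative. The Hodge index theorem gives $a\cdot AS^2\leq1$, so $a=1$ and $h=2$.

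(2) The strict transform $C'$ is smooth and $\Phi'C'=1$. So exactly one component $\Phi_0$ of $\Phi'$ meets $C'$. It has multiplicity one in $\Phi'$ and meets $C'$ transversally at one point, with image $x\in X$. A section of $A$ either vanishes on $C'$ or has a simple zero at this point. Hence $\phi(C)$ is the image of the tangent direction of $C$ under the linear map
\[
\delta_x:T_xX\to H^0(A)^*,\qquad v\mapsto\big(s\mapsto ds_x(v)\big).
\]
We distinguish three cases.

Suppose $\pi(\Phi_0)$ is a point. Then $h=3$ and $\delta_x$ is an isomorphism, so a basis of $H^0(A)$ gives local coordinates at $x$. Thus $x$ is an isolated base point, and the general fibre is the single curve $C$, which contains no other base point. The intersection of two general members of $|A|$ is connected and is the union of $C$ and the base locus. So it equals $C$, and $a=AC=1$.

Suppose $\pi(\Phi_0)$ is a curve $B$. For general $x\in B$, the map $\delta_x$ kills $T_xB$. It has rank two, because the map induced by $\phi$ on $\Phi_0$ is generically finite. So the base ideal is the ideal of $B$ near $x$, and $\Phi_0$ is the exceptional divisor of the blow-up of $B$ there. This gives $2g(C')-2=K_{X'}C'=\Phi_0C'=1$, which is absurd.

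Suppose $G=\pi(\Phi_0)$ is a divisor. Put
\[
p=\pi^*A\cdot\Lambda'^2=\Lambda'^2\Phi_0\geq h-2,\qquad q=\pi^*A\cdot\Lambda'\Phi_0,\qquad u=A^2G.
\]
The Hodge index theorem on $\Phi_0$ gives $q^2\geq pu>0$. In the equality
\begin{equation}\label{three}
a=A\Lambda^2+A\Lambda\Phi+A^2\Phi
\end{equation}
the three terms are at least $p$, $q$ and $u$, and the middle one is even. So $a\geq h+1$, which forces $h\geq11$.

On a resolution $\widetilde G$ of $G$, one of $K_{\widetilde G}+mA$, $m=1,2,3$, is effective. Indeed, by Kawamata-Viehweg vanishing its number of sections is a quadratic polynomial in $m$. Hence $AG^2=K_GA\geq K_{\widetilde G}A\geq-3u$. As $G$ has multiplicity one in $\Phi$, we get $q\leq A\Lambda G\leq u-AG^2\leq4u$. Therefore $q\geq p/4$, and \eqref{three} gives $a\geq\frac54(h-2)+1>\frac{12}{11}h$, a contradiction.
\end{proof}

The next statement is Oguiso's classification of polarized Calabi-Yau threefolds of $\Delta$-genus at most two \cite{Ogu91}. We include a short proof of the form that we use.

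\begin{proposition}\label{oguiso}
If $h>a$, then $R=\bigoplus_{m\geq0}H^0(mA)$ is a complete intersection with weights and degrees as in Table \ref{t1}. The presentation need not be minimal.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the intersection of two general members of $|A|$. We first show that it is an integral curve. If $\phi(X)$ is a curve, then $(a,h)=(1,2)$ by Lemma \ref{system}, and $\Gamma$ is a curve of degree one. If $\phi(X)$ is a surface, then $a\geq(h-2)AC$. By Lemma \ref{system}, $(a,h)$ is $(1,3)$ or $(2,3)$, and $AC=a$. So $\Phi=0$ by \eqref{three}, and $\Gamma=C$.

If $\phi(X)$ is a threefold, it imposes at least $4h-6$ conditions on quadrics. So $a\geq2h-6$ and $h\leq5$. As $X$ is not uniruled, $\Lambda'^3\geq2$ for $h=4$ and $\Lambda'^3\geq4$ for $h=5$. Thus either $|A|$ is free and $(a,h)$ is $(2,4)$ or $(4,5)$, or $(a,h)=(3,4)$. In each case the inequality $(\pi^*A\cdot\Lambda'^2)^3\geq a(\Lambda'^3)^2$ gives $\pi^*A\cdot\Lambda'^2=a$. So $\Gamma$ has no fixed component, and it is integral by Bertini's theorem.

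The dualizing sheaf $2A|_\Gamma$ of the integral curve $\Gamma$ is globally generated, and its sections lift to $X$. Hence the Gorenstein ring $R$ has a general system of parameters of the following degrees. The last column is the Hilbert series of the quotient.
\[
\begin{array}{c|c|l}
(a,h)&\text{degrees}&\text{Hilbert series}\\\hline
(1,3)&1,1,1,2&1+t^5\\
(2,4)&1,1,1,1&1+t^4\\
(1,2)&1,1,2,2&1+2t^3+t^6\\
(2,3)&1,1,1,2&1+t^2+t^3+t^5\\
(3,4)&1,1,1,2&1+t+t^2+t^3+t^4+t^5\\
(4,5)&1,1,1,1&1+t+t^3+t^4
\end{array}
\]
By Gorenstein duality each quotient is generated by at most two elements. For $(3,4)$ one needs that the square of the linear element $x$ is nonzero. This holds because $x$ is not nilpotent modulo the three linear parameters, and the quadratic parameter is general in a space of dimension two. The generators then have degrees $1$ and $3$. A Gorenstein quotient of a polynomial ring of codimension at most two is a complete intersection, and the Hilbert series determines the degrees of the relations.
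\end{proof}

\begin{theorem}\label{vanishing}
If $l\geq6$ and $h\leq a$, then $\alpha_l=0$.
\end{theorem}

\begin{proof}
Suppose not, and form \eqref{ext} with $Z=X$. Lemma \ref{half} gives $\sum\mu_i^2\leq l^2/2$, so $24h/a\geq l^2/2+4$ by Lemma \ref{slopes}. Hence $l=6$ and $12h\geq11a$. Lemma \ref{slopes} also gives $\sum\mu_i^2\geq16$. If $\mu_2\leq2$, then $\sum\mu_i^2\leq\mu_1^2+2(6-\mu_1)\leq15$. So $\mu_2>2$, and the map defined by $|2A|$ is not generically finite.

Suppose $h\geq3$, so that $a\leq12h/11<2h-2$. By Lemma \ref{system}(1), both $|A|$ and $|2A|$ map $X$ onto surfaces, and their general fibres have the same components $C$. The second surface has degree at least $h^0(2A)-2$, so $4a\geq(a+2h-2)AC$. This forces $AC=1$, and Lemma \ref{system}(2) contradicts $h\leq a$.

Therefore $h\leq2$ and $a\leq2$. As $\mu_2>2>\mu_3$, there is a Harder-Narasimhan step $F$ of rank two. The number $\nu=\mu_3+\mu_4+\mu_5$ lies in $\frac12\mathbb Z\cap[0,2)$, and
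\[
16\leq\sum\mu_i^2\leq9+(3-\nu)^2+\nu^2.
\]
Thus $\nu=0$. The kernel $F_0$ of $F\to\OO_X(6A)$ is then a line bundle of nonnegative slope in $\E$. So it has slope $0$, and $F\to\OO_X(6A)$ is surjective in codimension one.

Either $F_0=\OO_X$, or $F_0$ maps isomorphically onto a direct summand of the polystable bundle $T_X$. In both cases $F_0$ is a subbundle of $\E$. It is numerically trivial, since it has slope $0$ for every polarization. The sheaf $F/F_0$ is saturated in the bundle $\Et/F_0$, hence equals $\OO_X(6A)$. By Kodaira vanishing $H^1(F_0(-6A))=0$. So $F$ contains $\OO_X(6A)$, contradicting $\mu_1\leq3$.
\end{proof}

\section{Applications to extendability of Calabi-Yau threefolds and canonical surfaces}

\subsection{Construction of extensions}
Suppose that $R=\bigoplus H^0(mA)$ equals $P/(f_1,\dots,f_c)$. Here $P$ is a graded algebra with generators of degrees $w_i>0$, and the $f_j$ form a regular sequence of degrees $d_j$. Then $\operatorname{Spec}P$ is smooth along the punctured cone over $X$. Its tangent bundle induces a bundle $\mathcal B\subset\bigoplus\OO_X(w_iA)$ and an exact sequence
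\begin{equation}\label{ci}
0\to\E\to\mathcal B\to\bigoplus\OO_X(d_jA)\to0.
\end{equation}
Let $\kappa_m:\bigoplus R_{d_j-m}\to H^1(\E(-mA))$ be the connecting map. It is injective if $m>\max w_i$. If $P$ is a polynomial ring, then $\mathcal B=\bigoplus\OO_X(w_iA)$. In that case, for all $m\geq1$, the map $\kappa_m$ is surjective and
\begin{equation}\label{formula}
\alpha_m=\sum_j\dim R_{d_j-m}-\sum_i\dim R_{w_i-m},\qquad H^2(\E(-mA))=0.
\end{equation}

\begin{proposition}\label{construct}
Let $X$ be embedded by $|lA|$.
\begin{enumerate}
\item If $\kappa_l$ is surjective and $\alpha_{2l}=0$, then $X$ is precisely $\alpha_l$-extendable.
\item If $\kappa_{2l}\neq0$, then $X$ is infinitely extendable.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bound in (1) is Theorem \ref{ZL}. Let $t_1,\dots,t_k$ be variables of degree $l$. In case (1), take $k=\alpha_l$ and $c$-tuples $g_1,\dots,g_k$ of elements of $P$ whose images under $\kappa_l$ form a basis. Put $F_j=f_j+\sum_it_ig_{ij}$. In case (2), take any $k$ and a tuple $g$ with $\kappa_{2l}(g)\neq0$. Put $F_j=f_j+(t_1^2+\dots+t_k^2)g_j$.

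Let $\widetilde R=P[t]/(F_1,\dots,F_c)$. The $t_i$ form a regular sequence on $\widetilde R$ with quotient $R$. So $\operatorname{Proj}\widetilde R$ is a variety of dimension $3+k$, smooth along $X$. The space $\widetilde R_l$ defines a finite map to $\PP^{M+k}$. The preimage of $\PP^M$ is $X$, so this map is an embedding over a neighbourhood of $\PP^M$. Its image $W$ is therefore a $k$-extension unless it is a cone.

Suppose $W$ is a cone. Its vertex is not on $X$, since $W$ is smooth there and not linear. Translation towards the vertex gives a vector field $\xi$ of degree $-l$ on $\operatorname{Spec}\widetilde R$ near the punctured cone over $X$. We can write $\xi=\sum v_i\partial/\partial t_i+\zeta$, where the $v_i$ are constants, not all zero, and $\zeta$ is tangent to $\operatorname{Spec}P$. Modulo $(t)$, the field $\zeta$ gives $\zeta_0\in H^0(\mathcal B(-lA))$.

In case (1), the equations $\xi(F_j)=0$ give $\sum_iv_ig_{ij}+\zeta_0(f_j)=0$. So $\kappa_l(\sum v_ig_i)=0$, a contradiction. In case (2), they give $\zeta_0\in H^0(\E(-lA))=0$. Thus $\zeta=\sum t_i\zeta_i$ modulo $(t)^2$, with $\zeta_i\in H^0(\mathcal B(-2lA))$. The terms linear in $t$ now read $2v_ig_j+\zeta_i(f_j)=0$. So $\kappa_{2l}(g)=0$, again a contradiction.
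\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $h\leq a$, apply Theorems \ref{vanishing} and \ref{ZL}. If $h>a$, Proposition \ref{oguiso} and \eqref{formula} give Table \ref{t1}. In particular $\alpha_{2l}=0$, and Proposition \ref{construct}(1) applies.
\end{proof}

\begin{table}[ht]
\begin{tabular}{l|c|c|c|c|c|c|c}
\hline
$X$&$(A^3,h^0(A))$&$l=6$&$7$&$8$&$9$&$10$&$\geq11$\\\hline\hline
$X_{10}\subset\PP(1^3,2,5)$&$(1,3)$&22&13&7&3&1&0\\
$X_{8}\subset\PP(1^4,4)$&$(2,4)$&10&4&1&0&0&0\\
$X_{6,6}\subset\PP(1^2,2^2,3^2)$&$(1,2)$&2&0&0&0&0&0\\
$X_{4,6}\subset\PP(1^3,2^2,3)$&$(2,3)$&1&0&0&0&0&0\\
$X_{3,6}\subset\PP(1^4,2,3)$&$(3,4)$&1&0&0&0&0&0\\
$X_{2,6}\subset\PP(1^5,3)$&$(4,5)$&1&0&0&0&0&0\\\hline
\end{tabular}
\medskip
\caption{The values of $h^1(T_X(-lA))$. The fifth family contains $X_6\subset\PP(1^4,2)$.}\label{t1}
\end{table}

\subsection{Extendability of general deformations of double covers for all values of $l$}
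We number the Fano threefolds $Y$ as in \cite{BM24}. Write $-K_Y=rH$ with $H$ the ample generator of $\operatorname{Pic}(Y)$. Let $\pi:X_0\to Y$ be the double cover branched along a smooth $B\in|2rH|$. Its section ring is $R(Y,H)[w]/(w^2-f)$ with $\deg w=r$. The deformation space of $X_0$ is smooth, so we may take $Y$ general.

\begin{table}[ht]
\begin{tabular}{c|l|c|l}
\hline
Type of $Y$&General deformation $X$&$\lambda$&$\alpha(X)$ for $l=\lfloor\lambda/2\rfloor+1,\dots,\lambda$\\\hline\hline
1.1, 1.16&$X_{2,6}\subset\PP(1^5,3)$&6&14, 5, 1\\
1.2, 1.14&$X_{2,4}\subset\PP^5$&4&6, 1\\
1.3&$X_{2,2,3}\subset\PP^6$&3&9, 1\\
1.4&$X_{2,2,2,2}\subset\PP^7$&2&4\\
1.5&$(1,2,2)$ section of $\mathrm{Gr}(2,5)$&2&2\\
1.6--1.9&quadric section of a Mukai fourfold&2&1\\
1.10&double cover of $Y$&2&1\\
1.11&$X_{4,6}\subset\PP(1^3,2^2,3)$&6&9, 3, 1\\
1.12&$X_{4,4}\subset\PP(1^4,2^2)$&4&8, 2\\
1.13&$X_{3,4}\subset\PP(1^5,2)$&4&6, 1\\
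1.15&double cover of $Y$&4&7, 1\\
1.17&$X_8\subset\PP(1^4,4)$&8&20, 10, 4, 1\\\hline
\end{tabular}
\medskip
\caption{}\label{t2}
\end{table}

\begin{proof}[Proof of Theorem \ref{C}]
\textbf{Families 1.1--1.4, 1.11--1.14, 1.16 and 1.17.} Here the section ring of $X_0$ is a complete intersection. The numbers $h^0(mA)$ are constant under deformation, so the section rings form a flat family. Thus $X$ is a general complete intersection with the same weights and degrees. For 1.14 these are $(2,2,4)$ in $\PP(1^6,2)$, and a general quadric eliminates the variable of weight two. In each case $\lambda=\max d_j$. Formula \eqref{formula} gives the values in the table, and shows that $\alpha_m>0$ for $2\leq m\leq\lambda$ and $\alpha_m=0$ for $m>\lambda$. Proposition \ref{construct} concludes.

\textbf{Families 1.5--1.10 and 1.15.} We first bound $\alpha_m$ from above. We have
\[
\pi_*T_{X_0}=T_Y(-\log B)\oplus T_Y(-rH),\qquad 0\to T_Y(-\log B)\to T_Y\to\OO_B(2rH)\to0.
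\]
By semicontinuity,
\begin{equation}\label{upper}
\alpha_m\leq h^0(\OO_B((2r-m)H))+h^1(T_Y(-mH))+h^1(T_Y(-(m+r)H)).
\end{equation}
For $m\geq2$ the groups $H^1(T_Y(-mH))$ vanish, except that $h^1(T_Y(-2H))\leq1$ for family 1.5 \cite[\S4.2]{BM24}. So $\alpha_m=0$ for $m>\lambda$, and the entries of the table are upper bounds.

Next we describe $X$. For 1.10 and 1.15 we have $H^1(T_Y\otimes K_Y)=H^{2,1}(Y)=0$. So the covering involution acts trivially on $H^1(T_{X_0})$, and $X$ is again such a double cover \cite{Weh86}. We take $P=R(Y,H)[w]$, with one equation of degree $2r$.

For 1.5--1.9, $Y$ is a hyperplane section $\{x=0\}$ of a smooth Fano fourfold $U$ of index two, which is a complete intersection in a homogeneous space \cite{Muk89}. The equations $x=\varepsilon w$, $w^2=f$ deform $X_0$ to an anticanonical divisor of $U$. By the Lefschetz theorem, $H^2(T_U\otimes K_U)=H^{3,2}(U)=0$. So every small deformation of this divisor is induced by a deformation of the pair \cite[\S1]{Bea04}. Hence $X$ is a quadric section of a deformation of $U$, and we take for $P$ the section ring of this fourfold. For 1.5 the general such fourfold is a quadric section of a hyperplane section of $\mathrm{Gr}(2,5)$ \cite{Muk89}. There we take instead the ring of this fivefold, with two quadratic equations.

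In all cases $P$ is generated in degrees at most $r$, so $\kappa_m$ is injective for $m>r$. Its source has the dimension listed in the table; for 1.15 and $m=3$ this is $h^0(A)=7$. Hence $\kappa_m$ is bijective for $m>r$, and Proposition \ref{construct} concludes.
\end{proof}

\begin{remark}\label{corr}
The optimal value of $l_Y$ is thus $\lambda+1$. This agrees with \cite[Table 2]{BM24} except for family 1.16, listed there as not extendable for $l=6$. That threefold is a sextic section of a quadric in $\PP(1^5,3)$, and the quadric is an extension. Also, for family 1.15 and $l=3$ the value of $\alpha(X)$ is $7$, whereas that table has the bound $6$.
\end{remark}

\subsection{Canonical surface sections of arbitrary Calabi-Yau threefolds}

\begin{proposition}\label{surface}
In the situation of Theorem \ref{D}(1), $H^1(\E(-lA)|_S)=0$.
\end{proposition}

\begin{proof}
Suppose not, and form \eqref{ext} with $Z=S$. The system $|4A|$ is free \cite{EL93} and defines a finite map $\varphi$. Also $h^0(2A)\geq3$. So Lemma \ref{slopes}(2) gives $\mu_2\leq4$ and $\mu_4\leq2$.

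We claim that $\mu_1\leq l/2$. Otherwise the first Harder-Narasimhan step is a line bundle $F$, killed by $j_4$. As $j_4$ is generically injective on $\E|_S$, we have $F=lA|_S-D$ with $D$ effective and nonzero. Along a prime component $C$ of $D$, the bundle $F$ maps nontrivially into the kernel of $d\varphi$. So $C$ lies in the ramification locus of $\varphi$.

Since $S$ is general, $C=G|_S$ for a prime divisor $G$ in this locus. Moreover, at a general point of $C$ the divisor $G$ is smooth and $\varphi|_G$ is an immersion. Therefore $F|_C\to T_X|_C\to\OO_C(G)$ is nonzero, and $FC\leq C^2$. Put $d=l-\mu_1$. The Hodge index theorem on $S$ gives $C^2\leq d\,AC$. Summing over the components as in Lemma \ref{half} yields $\mu_1\leq d$, a contradiction.

The partial sums of the decreasing sequence $(\mu_i)$ are thus bounded by those of $(l/2,4,4,2,l/2-10)$, and the totals agree. By Abel summation, $\sum\mu_i^2\leq l^2/2-10l+136$. Lemma \ref{slopes}(1) now gives
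\[
24h/a\geq l^2/2+10l-132>24.
\]
So $X$ is in Table \ref{t1}. But then $H^1(\E(-lA))=H^2(\E(-2lA))=0$ by \eqref{formula}, and the restriction sequence gives $H^1(\E(-lA)|_S)=0$ after all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(1) Write $N_S=N_{S/\PP^{M-1}}=N_{X/\PP^M}|_S$. We have $H^0(\E(-lA)|_S)=0$, because $j_4$ embeds $\E|_S$ in a sum of copies of $\OO_S(4A)$. Restricting \eqref{normal} to $S$ and using Proposition \ref{surface} gives $h^0(N_S(-1))=M+1$, that is, $\alpha(S)=1$.

A nonzero section of $N_S(-2)$ would give $M$ independent sections of $N_S(-1)$ spanning a subsheaf of rank one. This is impossible, since $N_S(-1)$ is globally generated of rank $M-3\geq3$. So $H^0(N_S(-k))=0$ for $k\geq2$, and $S$ is precisely $1$-extendable by Theorem \ref{ZL}.

Let $t=0$ be the hyperplane $\PP^{M-1}$, and consider threefolds in $\PP^M$ with section $S$. If two of them agree modulo $t^k$, their difference modulo $t^{k+1}$ is an element of $H^0(N_S(-k))$. So such a threefold is determined by its class in $H^0(N_S(-1))$, measured from a fixed cone over $S$. The classes of the cones form a hyperplane in this space. The projectivities fixing $\PP^{M-1}$ pointwise act by translations along this hyperplane and by homotheties, hence transitively on its complement. This proves the uniqueness. For $l=10$, the sections of $X_{10}$ are $2$-extendable by Theorem \ref{B}.

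(2) The line bundle $10A$ is very ample \cite{OP95}. So its jet bundle $\E^*(10A)$ is globally generated, with determinant $40A$. Griffiths' vanishing theorem \cite[\S7.3.A]{Laz04} gives $H^1(\E^*(lA))=0$ for $l\geq51$. By Serre duality and \eqref{normal}, $H^1(N_{X/\PP^M}(-1))=0$. Hence $H^0(N_{X/\PP^M})\to H^0(N_S)$ is surjective.

The Hilbert scheme is smooth at $X$, since $X$ has unobstructed deformations and $H^2(\OO_X)=H^1(lA)=0$. As in \cite[\S2]{BM24}, the map taking hyperplane sections is therefore smooth at $X$, and $\mathcal H$ dominates a component of the Hilbert scheme of surfaces. By (1), every smooth extension of a general surface in that component lies in $\mathcal H$.
\end{proof}

\end{document}
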